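\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bB}{\mathcal{B}}
\newcommand{\nN}{\mathcal{N}}
\newcommand{\pP}{\mathcal{P}}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\ip}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title{The eddy viscosity problem of the two-dimensional Euler equations\\ for heavy-tailed L\'evy transport noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This article studies the two-dimensional Euler equations and the passive scalar equation on the torus under small-scale symmetric L\'evy transport noise. The main result identifies all scaling limits. In the limit the vorticity is dissipated by the generator of a symmetric L\'evy process and, in addition, convolved with random probability measures at Poisson times. Every such equation occurs, and we give a necessary and sufficient condition for the limit to be deterministic. Brownian noise and the jump noises treated so far produce a second order operator. We show that $\al$-stable noise along thin jets produces exactly the fractional Navier--Stokes equations, for every $\al\in(0,2)$ and at a polynomial rate. This answers questions of Flandoli, Papini and Rehmeier. For $\al$-stable noise along plane waves the limit remains random. Finally, we prove the conjecture of Cifani, Flandoli and Marino that a tracer in the plane wave model converges to an isotropic $\al$-stable process, and we compute its scale.
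\end{abstract}

\noindent\textbf{Keywords:} transport noise; Marcus integral; eddy viscosity; fractional Navier--Stokes equations; $\al$-stable L\'evy process; scaling limit; anomalous diffusion.

\medskip
\noindent\textbf{2020 Mathematics Subject Classification:} 60H15; 60G51; 60G52; 60F17; 35Q31; 35R11; 76F25.

\section{Introduction}

This article determines the scaling limits of the two-dimensional Euler equations, and of a passive scalar, under small-scale symmetric L\'evy transport noise such as $\al$-stable noise. In particular, it derives the fractional Navier--Stokes equations from the Euler equations by means of a noise which only rearranges the vorticity.

The idea that unresolved eddies act on large scales as an additional viscosity goes back to Boussinesq. Its standard stochastic model is Kraichnan's velocity field, which is white in time \cite{Kr68}. Galeati \cite{Ga20} proved that a scalar transported by Brownian noise on high Fourier modes converges to the solution of the heat equation. Flandoli, Galeati and Luo obtained the Navier--Stokes equations from the Euler equations in the same way \cite{FGL21}, and later gave rates \cite{FGL24}. In these results the limit is deterministic and the new operator has order two. Turbulent transport in plasmas, however, is often modelled by fractional derivatives \cite{CCL04}, which raises the question of a transport noise that generates them.

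Two departures from Brownian noise have been explored. Fractional Gaussian noise is studied in \cite{FR23}, and the simulations in \cite{CF25} indicate that at small spatial scales it again yields ordinary diffusion. Stable noise was proposed by Flandoli, Papini and Rehmeier \cite{FPR24}. For constant vector fields in one dimension they show that the mean of the solution satisfies a nonlocal equation, while the paths are not dissipated. They ask whether non-constant fields can be treated, whether there is pathwise dissipation, whether the fractional Laplacian itself can be obtained, and which other operators occur. They name nonlinear models as the most interesting case and leave it aside. Luo and Teng \cite{LT25} then proved a scaling limit for the transport and Euler equations with truncated jumps, and the operator they find is the Laplacian; see \cite{WN26} for white noise solutions. Most recently, Cifani, Flandoli and Marino \cite{CFM26} simulated a tracer in plane waves driven by untruncated $\al$-stable processes and conjectured an isotropic $\al$-stable limit.

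Our argument runs as follows. A jump of the noise composes the vorticity with an area preserving map. In the Fourier basis we split this operator into the real part of its diagonal and a remainder. For small-scale noise the remainder contributes a vanishing error. The diagonal part is the convolution with the law of the displacement, and it damps each Fourier mode along an increasing process. Damping cannot increase the distance between two solutions, so Yudovich's energy method \cite{Yu63} gives a pathwise stability estimate which needs no smoothing. It remains to find the limit of the increasing processes, which is a problem about triangular arrays. Here the size of a jump is measured by its effect on the lowest Fourier modes, and not by its amplitude. Jumps which are large in this sense survive as a Poisson process, and the others average to a deterministic symbol.

This extends the cited work in three directions. First, we classify the limits. The deterministic ones are precisely the equations dissipated by a symmetric L\'evy generator, and there is a further family of random limits. These are flows of kernels in the spirit of Le Jan and Raimond \cite{LR04}. Secondly, for $\al$-stable noise along shear flows we show that the limit is deterministic if and only if the shear profile tends to zero in measure. Thin jets therefore give the fractional Navier--Stokes equations, and plane waves do not. Together these results answer the four questions of \cite{FPR24} in the scaling limit on the two-dimensional torus, for the linear and for the nonlinear equation. Thirdly, we prove the tracer conjecture of \cite{CFM26} for every starting point. We work throughout with bounded vorticity and symmetric noise, and we do not claim that our rate is optimal.

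Section \ref{s:main} contains the setting, the hypotheses, the results and two examples. The pathwise estimate is proved in Section \ref{s:est}. Section \ref{s:poisson} identifies the limits, and Section \ref{s:tracer} treats the tracer. The existence proofs are collected in the appendix.

\section{The equations under study and the main results}\label{s:main}

\paragraph{Notation:} The torus $\TT=\RR^2/(2\pi\ZZ)^2$ carries the normalized Lebesgue measure. We write $\ip{f,g}=\int fg$, $e_\xi(x)=e^{i\xi\cdot x}$ and $\hat f(\xi)=\ip{f,e_{-\xi}}$. The space $H^{-1}$ of mean zero distributions has the norm $\|f\|_{-1}^2=\sum_{\xi\ne0}|\xi|^{-2}|\hat f(\xi)|^2$ and the inner product $(\cdot,\cdot)_{-1}$. Let $\bB_R$ be the set of real mean zero functions with $\|f\|_\infty\le R$. It is compact in $H^{-1}$, and convergence in $\bB_R$ is convergence of all Fourier coefficients. We set $\iota_1=(1,0)$, $\iota_2=(0,1)$ and $\tilde k=k^\perp/|k|$. The variable $Y$ is uniform on $[0,2\pi)$, and $c_\al=\EE|\cos Y|^\al$.

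\subsection{The unperturbed dynamics}

Fix $b\in\{0,1\}$. For $\om\in\bB_R$ let $u=\nabla^\perp\Delta^{-1}\om$ and $B(\om)=b\operatorname{div}(u\om)$. The case $b=1$ is the Euler equation, and $b=0$ is the passive scalar. Since $\|u\|_2=\|\om\|_{-1}\le R$, we have
\begin{equation}\label{e:B}
\|B(\om)\|_{-1}\le R^2,\qquad |\widehat{B(\om)}(\xi)|\le R^2|\xi|,
\end{equation}
and each $\om\mapsto\widehat{B(\om)}(\xi)$ is continuous on $\bB_R$. By Yudovich's theorem \cite{Yu63,MB02}, the equation $\partial_t\om+B(\om)=0$ has a unique solution in $C([0,\infty);\bB_R)$ for every initial value in $\bB_R$.

We recall the estimate behind that theorem. Let $R_*=40R^2$ and $\rho(r)=r\log(R_*/r)$. On $[0,4R^2]$ the function $\rho$ is increasing and concave, and $\rho(r)\ge r$. For $\om,\om'\in\bB_R$,
\begin{equation}\label{e:yud}
|(\om-\om',B(\om)-B(\om'))_{-1}|\le\int|u-u'|^2|\nabla u|\le C\rho(\|\om-\om'\|_{-1}^2).
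\end{equation}
The second inequality follows from H\"older's inequality and the bounds $\|u\|_\infty\le CR$ and $\|\nabla u\|_p\le CpR$, with $p=\log(R_*/\|\om-\om'\|^2_{-1})$. Osgood's lemma states that a measurable function $\mathsf e:[0,T]\to[0,4R^2]$ satisfies
\begin{equation}\label{e:osg}
\mathsf e(t)\le\epsilon+C\int_0^t\rho(\mathsf e(s))\,ds\ \text{ for all }t
\quad\Longrightarrow\quad
\sup_{t\le T}\mathsf e(t)\le R_*(\epsilon/R_*)^{\gamma},\quad\gamma=e^{-CT}.
\end{equation}

\subsection{The stochastic equation and the limit equations}

\paragraph{The L\'evy transport noise:} A \emph{noise} is a symmetric L\'evy measure $m$ on a finite-dimensional space of smooth divergence-free vector fields on $\TT$. Let $\nN$ be a Poisson random measure with intensity $dt\otimes m$ on a filtered probability space. We write $\widetilde\nN$ for its compensated measure and $L$ for the associated symmetric pure jump L\'evy process. For a field $v$ let $\Phi_v$ be its time-one flow map, and put
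\[
U_vf=f\circ\Phi_v,\qquad Af=\frac12\int(U_vf+U_{-v}f-2f)\,m(dv).
\]

\paragraph{The perturbed equation:} We consider
\begin{equation}\label{e:spde}
d\om+B(\om)\,dt+\nabla\om\cdot\diamond\,dL=0,\qquad\om_0\in\bB_R,
\end{equation}
in the sense of Marcus \cite{Ap09}. This means that a jump $v$ of $L$ replaces $\om$ by $\om\circ\Phi_v^{-1}$. A \emph{solution} is an adapted c\`adl\`ag process with values in $\bB_R$ such that, for all trigonometric polynomials $f$,
\begin{equation}\label{e:weak}
\ip{\om_t,f}=\ip{\om_0,f}+\int_0^t\big(\ip{\om_s,Af}-\ip{B(\om_s),f}\big)ds+\int_0^t\!\!\int\ip{\om_{s-},U_vf-f}\,\widetilde\nN(ds\,dv).
\end{equation}
The usual first order term is absent because $m$ is symmetric.

\begin{prop}\label{p:exist}
For every noise and every $\om_0\in\bB_R$, equation \eqref{e:spde} has a solution.
\end{prop}

The proof is in Appendix \ref{a:exist}. Our results hold for every solution, so uniqueness is not needed.

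\paragraph{The limit equations:} Let $\pP$ be the compact metrizable space of symmetric probability measures on $\TT$. For $\mu\in\pP$ put $r(\mu)=2-\hat\mu(\iota_1)-\hat\mu(\iota_2)$, which vanishes only at the Dirac mass $\delta_0$. The inequality $|e^{i\xi\cdot x}-1|\le|\xi_1||e^{ix_1}-1|+|\xi_2||e^{ix_2}-1|$ gives
\begin{equation}\label{e:r}
0\le1-\hat\mu(\xi)\le|\xi|^2r(\mu).
\end{equation}
A function $\psi_0:\ZZ^2\to[0,\infty)$ is a \emph{symbol} if for every $t>0$ there is $p_t\in\pP$ with $\hat p_t=e^{-t\psi_0}$. Thus symbols correspond to symmetric L\'evy processes on $\TT$. A \emph{pair} $(\psi_0,\Pi)$ consists of a symbol and a measure $\Pi$ on $\pP\setminus\{\delta_0\}$ with $\int r\,d\Pi<\infty$. Given a Poisson point process $(s,\mu_s)$ with intensity $ds\otimes\Pi$, we define the increasing processes
\[
\La_t(\xi)=t\psi_0(\xi)+\sum_{s\le t}\big(1-\hat\mu_s(\xi)\big)
\]
and consider
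\begin{equation}\label{e:limit}
\hat\om_t(\xi)=\hat\om_0(\xi)-\int_0^t\widehat{B(\om_s)}(\xi)\,ds-\int_0^t\hat\om_{s-}(\xi)\,d\La_s(\xi),\qquad\xi\in\ZZ^2\setminus\{0\}.
\end{equation}
In words, $\om$ follows the Euler equation with dissipation $\psi_0(-i\nabla)$, and at each Poisson time $s$ it is replaced by $\mu_s*\om$.

\begin{prop}\label{p:limit}
For every pair and every $\om_0\in\bB_R$, equation \eqref{e:limit} almost surely has a unique c\`adl\`ag solution with values in $\bB_R$. It is a measurable function of the Poisson point process.
\end{prop}

The proof is in Appendix \ref{a:limit}.

\subsection{The hypotheses and the main results}

Let $\mu_v\in\pP$ be the law of $\pm(\Phi_v(X)-X)$, where $X$ is uniform on $\TT$ and the sign is fair and independent. We set
\[
q_v(\xi)=\hat\mu_v(\xi)=\Re\ip{U_ve_\xi,e_{-\xi}},\qquad\psi_m(\xi)=\int(1-q_v(\xi))\,m(dv),
\]
and
\[
\delta_m(\xi)=\|Ae_\xi+\psi_m(\xi)e_\xi\|_1+\sup_{\|\theta\|_\infty\le1}\Big(\int\big|\ip{\theta,U_ve_\xi-q_v(\xi)e_\xi}\big|^2m(dv)\Big)^{1/2}.
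\]
Let $\Pi_m$ be the image of $m$ under $v\mapsto\mu_v$. Mass at $\delta_0$ is always discarded. Then $(0,\Pi_m)$ is a pair.

\paragraph{Hypotheses:} For a sequence of noises $m_n$ we assume the following.
\begin{itemize}
\item[(S.1)] \textit{The intensity is bounded: $\sup_n(\psi_{m_n}(\iota_1)+\psi_{m_n}(\iota_2))<\infty$.}
\item[(S.2)] \textit{The noise is of small scale: $\delta_{m_n}(\xi)\to0$ for every $\xi\in\ZZ^2$.}
\end{itemize}
These are the jump versions of the conditions in \cite{Ga20,FGL21}. The first term of $\delta_m$ measures how far the corrector $A$ is from having constant coefficients. The second term replaces the operator norm of the covariance. The hypotheses place no bound on the jumps and require no moments.

\paragraph{The classification result:}

\begin{thm}\label{t:class}
\begin{enumerate}
\item[(i)] Let (S.1) and (S.2) hold. Then there are a subsequence and a pair $(\psi_0,\Pi)$ such that, for all $b$, $R$, $\om_0\in\bB_R$ and $T>0$, the solutions of \eqref{e:spde} converge in law in $D([0,T];H^{-1})$ to the solution of \eqref{e:limit}.
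\item[(ii)] This limit is deterministic for all initial values if and only if $\Pi=0$, and this holds if and only if, along the subsequence,
\begin{equation}\label{e:crit}
\int(1-q_v(\iota_j))^2\,m_n(dv)\longrightarrow0,\qquad j=1,2.
\end{equation}
\item[(iii)] Every pair is the limit, in the sense of (i), of a sequence of noises satisfying (S.1) and (S.2).
\end{enumerate}
\end{thm}

\paragraph{The fractional viscosity result:} Fix $\al\in(0,2)$ and $\kappa>0$. Let $\nu_\al$ be the symmetric stable L\'evy measure on $\RR$ with $\int(1-\cos zs)\,\nu_\al(dz)=|s|^\al$. For $N\ge2$ put $K_N=\{k\in\ZZ^2:N/2\le|k|\le N\}$. With independent L\'evy processes $Z^k$ of exponent $|s|^\al$ and arbitrary phases $\vartheta_k$ we consider
\begin{equation}\label{e:shear}
L_t(x)=|K_N|^{-1/\al}\sum_{k\in K_N}g_N(k\cdot x+\vartheta_k)\,\tilde k\,Z^k_t.
\end{equation}
The profiles $g_N$ are smooth and $2\pi$-periodic, and satisfy the following.
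\begin{itemize}
\item[(P.1)] \textit{The law of $g_N(Y)$ is symmetric and $c_\al\,\EE|g_N(Y)|^\al=\kappa$.}
\item[(P.2)] \textit{$\EE|g_N(Y)|^{2\al}=o(N)$ as $N\to\infty$.}
\end{itemize}
We write $\om^N$ for a solution of \eqref{e:spde} with this noise. Let $\bar\om$ be the solution in $\bB_R$ of
\begin{equation}\label{e:fns}
\partial_t\bar\om+B(\bar\om)=-\kappa(-\Delta)^{\al/2}\bar\om,\qquad\bar\om_0=\om_0,
\end{equation}
which is \eqref{e:limit} for the pair $(\kappa|\xi|^\al,0)$.

\begin{thm}\label{t:frac}
Let (P.1) and (P.2) hold.
\begin{enumerate}
\item[(i)] If $g_N\to0$ in measure, then $\sup_{t\le T}\|\om^N_t-\bar\om_t\|_{-1}\to0$ in probability for all $\om_0$ and $T$. Otherwise there is an initial value for which a subsequence of $\om^N$ has a random limit.
\item[(ii)] Let $\chi\ne0$ be smooth, odd and compactly supported in $(-\pi,\pi)$. Let $g_N(y)=a_N\chi(\sqrt N y)$ for $|y|\le\pi$, with $a_N>0$ determined by (P.1). Then there are $c,C>0$, depending only on $\al,\kappa,\chi,R,T$, such that
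\[
\EE\sup_{t\le T}\|\om^N_t-\bar\om_t\|_{-1}^2\le CN^{-c}.
\]
\item[(iii)] If $g_N=g$ does not depend on $N$, then $\om^N$ converges in law to the solution of \eqref{e:limit} with $\psi_0=0$. Here $\Pi$ is the image of $\nu_\al(dz)\,de$ under the map which sends $(z,e)$ to the law of $zg(Y)e$ on $\TT$, and $de$ is the uniform probability on the unit circle.
\end{enumerate}
\end{thm}

\paragraph{The tracer result:} We use the model of \cite{CFM26}. Let $K=K_{1/\eta}$, let $K^+$ be the set of $k\in K$ with $k_1>0$, or with $k_1=0<k_2$, and let $K^-=-K^+$. Put $\sigma_k(x)=\sqrt2\cos(k\cdot x)\tilde k$ for $k\in K^+$ and $\sigma_k(x)=\sqrt2\sin(k\cdot x)\tilde k$ for $k\in K^-$. For parameters $\bar u,\bar\tau>0$ and independent, identically distributed symmetric pure jump L\'evy processes $Z^k$, the tracer in $\RR^2$ solves
\begin{equation}\label{e:tracer}
dX^\eta_t=a_\eta\sum_{k\in K}\sigma_k(X^\eta_{t-})\diamond dZ^k_t,\qquad X^\eta_0=x,\qquad a_\eta=\bar u\,\bar\tau^{(\al-1)/\al}|K|^{-1/\al}.
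\end{equation}

\begin{thm}\label{t:tracer}
Let $\al\in(0,2)$ and $x\in\RR^2$. The following limits hold in law in $D([0,\infty);\RR^2)$ as $\eta\to0$.
\begin{enumerate}
\item[(i)] If $Z^k$ has exponent $|s|^\al$ and $\bar u,\bar\tau$ are fixed, then $X^\eta\to x+\bar\sigma S$. Here $S$ is the L\'evy process with exponent $|\xi|^\al$, and
\[
\bar\sigma=\sqrt2\,c_\al^{2/\al}\,\bar u\,\bar\tau^{(\al-1)/\al}.
\]
\item[(ii)] Let $Z^k$ have a fixed L\'evy measure $\nu$ with $m_2=\int z^2\nu(dz)<\infty$. Let $\bar u,\bar\tau$ depend on $\eta$ in such a way that $\bar u^{\al/2}\eta^{1-\al/2}\bar\tau^{(\al-1)/2}\to s\in[0,\infty)$. Then $X^\eta\to x+\bar\sigma W$, where $W$ is a standard Brownian motion and
\[
\bar\sigma=(m_2/2)^{1/2}(3\pi/4)^{1/2-1/\al}s^{2/\al}.
\]
\end{enumerate}
\end{thm}

Part (i) proves Conjectures 1 and 2 of \cite{CFM26} for stable drivers, and it determines the constant that was left to numerical fitting there. Part (ii) covers truncated and tempered drivers under the balance condition proposed in that paper. For truncated drivers the diffusive behaviour of the scalar is due to \cite{LT25}. When the truncation or the tempering is held fixed, $\bar\sigma$ is proportional to $s^{2/\al}$, and not to $s$ as suggested in Conjecture 2.

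\subsection{Examples}

\subsubsection{The Euler equations with stable noise along thin jets}

In Theorem \ref{t:frac}(ii) each field is a family of parallel jets which fill a fraction at most $N^{-1/2}$ of the torus. A large jump carries this fraction over a long distance and leaves the rest of the fluid in place. A given fluid particle thus makes long jumps at a rate of order one, but no single jump is visible on large scales. The result is the deterministic equation \eqref{e:fns}. This includes the range $\al<1$, where the dissipation has lower order than the transport term.

\subsubsection{The passive scalar with stable noise along plane waves}

The velocity field in Theorem \ref{t:tracer}(i) is \eqref{e:shear} with $g=\sqrt2\,a\cos$, where $a=\bar u\bar\tau^{(\al-1)/\al}$, and $\kappa=2^{\al/2}c_\al^2a^\al$. For $b=0$ the limit in Theorem \ref{t:frac}(iii) is
\[
\hat\om_t(\xi)=\hat\om_0(\xi)\prod_{s\le t}J_0\big(\sqrt2\,a\,z_s\,\xi\cdot e_s\big).
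\]
Here $J_0$ is the Bessel function and $(s,z_s,e_s)$ is a Poisson process with intensity $ds\,\nu_\al(dz)\,de$. For an independent copy $Y'$ of $Y$, the product formula for $\cos Y-\cos Y'$ gives $\EE|\cos Y-\cos Y'|^\al=2^\al c_\al^2$. Campbell's formula therefore yields
\[
\EE\hat\om_t(\xi)=e^{-\kappa t|\xi|^\al}\hat\om_0(\xi),\qquad
\EE|\hat\om_t(\xi)|^2=e^{-2^\al c_\al\kappa t|\xi|^\al}|\hat\om_0(\xi)|^2.
\]
We have $2^\al c_\al<2$, because $1-J_0^2<2(1-J_0)$ away from the origin. For $\al=1$ the constant is $4/\pi$. So the tracer is $\al$-stable and the mean solves the fractional heat equation, but the scalar itself does not. Its mean energy decays strictly more slowly than that equation predicts.

\section{Pathwise estimates of the deviation from the diagonal equation}\label{s:est}

This section reduces the convergence of the solutions to the convergence of countably many increasing L\'evy processes.

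\paragraph{Preliminaries and notation:} Fix $b$, $R$, $T$ and $\om_0\in\bB_R$. In this section constants depend only on $R$ and $T$, and $f^*=\sup_{t\le T}|f_t|$. A \emph{clock} is a family $\La=(\La(\xi))_{\xi\neq0}$ of nondecreasing c\`adl\`ag functions which start at $0$ and have jumps of size at most $2$. A c\`adl\`ag path $\om$ in $\bB_R$ has \emph{clock $\La$ and error $Z$} if it satisfies \eqref{e:limit} with the term $Z_t(\xi)$ added on the right-hand side.

\subsection{Deterministic stability with respect to the clock}

\begin{prop}\label{p:stab}
There are $C>0$ and $\gamma\in(0,1]$ with the following property. Let $\om$ have clock $\La$ and error $Z$. Let $\om'$ have clock $\La'$, error $0$ and the same initial value. Put $D=\La-\La'$. Then, for all $M\ge1$,
\[
\sup_{t\le T}\|\om_t-\om'_t\|^2_{-1}\le C\Big(\frac1M+\sum_{0<|\xi|\le M}\big(1+\La_T(\xi)\big)\Big(Z^*(\xi)+\big(1+\La'_T(\xi)\big)D^*(\xi)\Big)\Big)^\gamma .
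\]
\end{prop}

\begin{proof}
We first move the difference of the clocks into the error. Then we estimate a single mode and sum over the modes.

\paragraph{Step 0: Change of the clock.} Fix $\xi\ne0$ and omit it from the notation. By \eqref{e:B}, the function $\hat\om'$ has total variation at most $R^2|\xi|T+R\La'_T$. The integration by parts formula $\int_0^t\hat\om'_{s-}dD_s=\hat\om'_tD_t-\int_0^tD_s\,d\hat\om'_s$ gives
\begin{equation}\label{e:parts}
\Big|\int_0^t\hat\om'_{s-}\,dD_s\Big|\le C|\xi|(1+\La_T')D^*.
\end{equation}
Put $w=\hat\om-\hat\om'$, $\beta=\widehat{B(\om)}-\widehat{B(\om')}$ and $V_t=Z_t-\int_0^t\hat\om'_{s-}dD_s$. Then
\[
y_t:=w_t-V_t=-\int_0^t\beta_s\,ds-\int_0^tw_{s-}\,d\La_s,\qquad V^*\le C|\xi|\big(Z^*+(1+\La_T')D^*\big).
\]

\paragraph{Step 1: A single mode.} The function $y$ has finite variation, so
\[
|y_t|^2=-2\Re\int_0^t\bar y_s\beta_s\,ds-2\Re\int_0^t\bar y_{s-}w_{s-}\,d\La_s+\sum_{s\le t}|w_{s-}|^2(\Delta\La_s)^2.
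\]
Insert $y=w-V$. Since $\Delta\La\le2$, the sum is dominated by $2\int_0^t|w_{s-}|^2d\La_s$, which appears with the opposite sign in the second term. We also have $|w|\le2R$, $|\beta|\le2R^2|\xi|$ and $|w|^2\le|y|^2+2|V||w|$. Hence
\begin{equation}\label{e:mode}
|w_t|^2\le-2\Re\int_0^t\bar w_s\beta_s\,ds+C|\xi|(1+\La_T)V^*.
\end{equation}

\paragraph{Step 2: Summation.} Multiply \eqref{e:mode} by $|\xi|^{-2}$ and sum over $0<|\xi|\le M$. By \eqref{e:B} the omitted modes satisfy
\[
\sum_{|\xi|>M}\frac{|w(\xi)|^2}{|\xi|^2}\le\frac{4R^2}{M^2},\qquad
\sum_{|\xi|>M}\frac{|w(\xi)||\beta(\xi)|}{|\xi|^2}\le\frac{\|\om-\om'\|_2\,\|B(\om)-B(\om')\|_{-1}}{M}\le\frac{4R^3}M.
\]
The full sum of $|\xi|^{-2}\bar w\beta$ is the inner product in \eqref{e:yud}. Thus $\mathsf e(t)=\|\om_t-\om_t'\|^2_{-1}$ satisfies the hypothesis of \eqref{e:osg}, with $\epsilon$ a constant multiple of the bracket in the statement. The claim follows.
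\end{proof}

\subsection{Estimate of the off-diagonal noise}

For a noise $m$ let $\La^m_t(\xi)=\int_0^t\!\int(1-q_v(\xi))\,\nN(ds\,dv)$. This is the clock of the pair $(0,\Pi_m)$. It has mean $t\psi_m(\xi)$ and variance $t\int(1-q_v(\xi))^2m(dv)$.

\begin{prop}\label{p:err}
Every solution of \eqref{e:spde} almost surely has clock $\La^m$ and an error $Z$ with
\[
\big(\EE\,Z^*(\xi)^2\big)^{1/2}\le R(T+2\sqrt T)\,\delta_m(\xi).
\]
\end{prop}

\begin{proof}
Take $f=e_{-\xi}$ in \eqref{e:weak} and write $U_vf-f=(U_vf-q_v(\xi)f)-(1-q_v(\xi))f$. The last term contributes $-\int_0^t\hat\om_{s-}d\La^m_s+\psi_m(\xi)\int_0^t\hat\om_s\,ds$. The error is therefore
\[
Z_t(\xi)=\int_0^t\ip{\om_s,Af+\psi_m(\xi)f}\,ds+\int_0^t\!\!\int\ip{\om_{s-},U_vf-q_v(\xi)f}\,\widetilde\nN(ds\,dv).
\]
Now use $\|\om\|_\infty\le R$, the identity $\delta_m(-\xi)=\delta_m(\xi)$ and Doob's inequality.
\end{proof}

For finitely supported $\la:\ZZ^2\to[0,\infty)$ put $h_\la(\mu)=\sum_\xi\la(\xi)(1-\hat\mu(\xi))$. The Laplace exponent of $\La_1$ is
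\begin{equation}\label{e:laplace}
\sum_\xi\la(\xi)\psi_0(\xi)+\int(1-e^{-h_\la})\,d\Pi.
\end{equation}
We say that pairs \emph{converge} if these exponents converge for all $\la$. Equivalently, $\La_1$ converges in law in $[0,\infty)^{\ZZ^2}$. In particular this convergence is metrizable.

\begin{cor}\label{c:conv}
Let (S.2) hold and let $(0,\Pi_{m_n})$ converge to $(\psi_0,\Pi)$. Then the solutions $\om^n$ of \eqref{e:spde} converge in law in $D([0,T];H^{-1})$ to the solution $\om$ of \eqref{e:limit}.
\end{cor}

\begin{proof}
We use a theorem of Skorohod \cite[Theorem 15.17]{Ka02}. If L\'evy processes in $\RR^d$ converge in law at time $1$, then they can be coupled so as to converge locally uniformly in probability. Fix $M$ and apply this to $(\La^{m_n}(\xi))_{0<|\xi|\le M}$. By regular conditional distributions we extend the coupling to $(\om^n,\La^{m_n},Z^n)$ and $(\om,\La)$.

Proposition \ref{p:stab} is pathwise, so it applies on the new space. By Proposition \ref{p:err}, the finite sum in it tends to $0$ in probability. Hence
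\[
\PP\Big(\sup_{t\le T}\|\om^n_t-\om_t\|^2_{-1}>C(2/M)^\gamma\Big)\to0 .
\]
Since $M$ is arbitrary, the Prokhorov distance between the laws tends to $0$.
\end{proof}

\section{The Poisson structure of the limiting dissipation}\label{s:poisson}

\subsection{Large and small jumps of the clock}

The next lemma adapts the classical argument for triangular arrays.

\begin{lem}\label{l:comp}
Let $(0,\Pi_n)$ be pairs with $\sup_n\int r\,d\Pi_n<\infty$. Along a subsequence they converge to a pair $(\psi_0,\Pi)$, and $\int r^2d\Pi_n\to\int r^2d\Pi$.
\end{lem}

\begin{proof}
By compactness of $\pP$ and \eqref{e:r}, we may assume that $r\Pi_n$ converges weakly to a finite measure $\varpi$ on $\pP$, and that $\int(1-\hat\mu(\xi))\,\Pi_n(d\mu)\to\psi(\xi)$ for every $\xi$. Define $\Pi=r^{-1}\varpi$ on $\pP\setminus\{\delta_0\}$ and $\psi_0=\psi-\int(1-\hat\mu)\,d\Pi$. The convergence of $\int r^2d\Pi_n$ is immediate.

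Let $a\downarrow0$ through values with $\varpi(r=a)=0$. Then
\[
\psi_0=\lim_{a\downarrow0}\lim_{n\to\infty}\int_{\{r\le a\}}(1-\hat\mu)\,d\Pi_n .
\]
For a finite measure $\Pi'$, the function $\int(1-\hat\mu)\,d\Pi'$ is the symbol of a compound Poisson process. Finite pointwise limits of symbols are symbols, because $\pP$ is compact. Hence $\psi_0$ is a symbol.

Finally, $e^{-h_\la}-1+h_\la=O(r^2)$ by \eqref{e:r}. Its quotient by $r$ therefore extends continuously to $\pP$, with value $0$ at $\delta_0$. Thus
\[
\int(1-e^{-h_\la})\,d\Pi_n\longrightarrow\sum_\xi\la(\xi)\psi(\xi)-\int(e^{-h_\la}-1+h_\la)\,d\Pi,
\]
and the right-hand side equals \eqref{e:laplace}.
\end{proof}

\subsection{Shear noises and their estimates}

Let $v(x)=g(k\cdot x)\,n$, where $k\in\ZZ^2\setminus\{0\}$, $n\cdot k=0$ and $g(Y)$ is symmetric. Then $\Phi_v(x)=x+v(x)$, and $\mu_v$ is the law of $g(Y)n$. Moreover
\begin{equation}\label{e:h}
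U_ve_\xi-q_v(\xi)e_\xi=e_\xi\,h(k\cdot x),\qquad h=e^{i(\xi\cdot n)g}-q_v(\xi).
\end{equation}
The function $h$ has mean zero, and $\|h\|_2^2=1-q_v(\xi)^2\le2(1-q_v(\xi))$. We call $\mu_v$ a \emph{shear law} if $n\in\ZZ^2\setminus\{0\}$ and $g$ is smooth and odd.

\begin{lem}\label{l:shearlaw}
The shear laws are dense in $\pP$. If $\Pi$ is a finite positive combination of Dirac masses at shear laws, then there are noises $m_J$ with $\Pi_{m_J}=\Pi$ and $\delta_{m_J}(\xi)\to0$ as $J\to\infty$, for all $\xi$.
\end{lem}

\begin{proof}
Let $n=(1,l)$. Every point of $\TT$ is within distance $\pi/l$ of a point $sn$ with $|s|\le2\pi$. So any $\mu\in\pP$ is within Prokhorov distance $\pi/l$ of the law of $Sn$ for some bounded real variable $S$. Since $\mu$ is symmetric, $S$ can be taken symmetric. Then $S$ has the law of $g(Y)$ for a bounded odd periodic function $g$, which we smooth with an even mollifier. This proves density.

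The quantity $\delta_m(\xi)$ is subadditive in $m$. So we may assume that $\Pi$ has a single atom, of mass $c$, given by $(g,n)$. Put $k=n^\perp$ and $v_j=g(jk\cdot x)\,n$. Let $m_J$ give mass $c/(2J)$ to each of $\pm v_1,\dots,\pm v_J$. Then $\Pi_{m_J}=\Pi$.

The function $h$ in \eqref{e:h} is smooth and does not depend on $j$, and for $-v_j$ it is replaced by $\bar h$. Let $H=\sum_{l\neq0}|\hat h(l)|<\infty$. For fixed $l\neq0$ the frequencies $ljk$, $1\le j\le J$, are distinct. The inequalities of Minkowski and Bessel give, for $\|\theta\|_\infty\le1$,
\[
\Big\|\sum_{j\le J}h(jk\cdot x)\Big\|_2\le H\sqrt J,\qquad\sum_{j\le J}|\ip{\theta e_\xi,h(jk\cdot x)}|^2\le H^2,
\]
and likewise for $\bar h$. Since $(A+\psi_{m_J}(\xi))e_\xi=cJ^{-1}e_\xi\sum_j\Re h(jk\cdot x)$, we obtain $\delta_{m_J}(\xi)\le(c+\sqrt c)HJ^{-1/2}$.
\end{proof}

We turn to the noise \eqref{e:shear}. By the scaling of $\nu_\al$, its L\'evy measure $m_N$ is the average over $k\in K_N$ of the images of $\nu_\al$ under $z\mapsto zg_N(k\cdot x+\vartheta_k)\tilde k$. Put
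\[
\varphi_N(z)=\EE\cos(zg_N(Y)),\qquad I_N=\int(1-\varphi_N)^2d\nu_\al,\qquad s_N(\xi)=\frac1{|K_N|}\sum_{k\in K_N}|\xi\cdot\tilde k|^\al.
\]
The last expression is a Riemann sum of a H\"older continuous function over an annulus. Hence
\begin{equation}\label{e:riemann}
\big|s_N(\xi)-c_\al|\xi|^\al\big|\le C|\xi|^\al N^{-(\al\wedge1)}.
\end{equation}

\begin{lem}\label{l:stable}
Under (P.1) we have $\psi_{m_N}(\xi)=\kappa s_N(\xi)/c_\al$ and $\int(1-q_v(\xi))^2m_N(dv)=s_N(\xi)I_N$. With $C=C(\al,\kappa)$,
\[
\delta_{m_N}(\xi)\le C|\xi|^\al N^{-1/2}\big(1+\EE|g_N(Y)|^{2\al}\big)^{1/2},\qquad \xi\ne0.
\]
Moreover, $I_N\to0$ along a sequence if and only if $g_N\to0$ in measure along it.
\end{lem}

\begin{proof}
For the jump indexed by $(k,z)$ we have $q_v(\xi)=\varphi_N(z\,\xi\cdot\tilde k)$. The two identities follow by scaling.

Let $P_k$ be the orthogonal projection in $L^2(\TT)$ onto the frequencies in $\ZZ k\setminus\{0\}$. A line through the origin contains at most $2N$ points of $K_N$. Therefore
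\begin{equation}\label{e:orth}
\sum_{k\in K_N}\|P_kF\|_2^2\le2N\|F\|_2^2,\qquad\Big\|\sum_{k\in K_N}P_kF_k\Big\|_2^2\le2N\sum_{k\in K_N}\|F_k\|_2^2.
\end{equation}
A direct computation gives
\[
Ae_\xi+\psi_{m_N}(\xi)e_\xi=-\frac{e_\xi}{|K_N|}\sum_{k\in K_N}|\xi\cdot\tilde k|^\al\Big(|g_N(k\cdot x+\vartheta_k)|^\al-\EE|g_N(Y)|^\al\Big).
\]
The $k$-th summand lies in the range of $P_k$. By \eqref{e:orth} and $|K_N|\ge cN^2$, the squared $L^2$ norm of the whole expression is at most $C|\xi|^{2\al}N^{-1}\EE|g_N(Y)|^{2\al}$. For the second term of $\delta_{m_N}$, formula \eqref{e:h} and the Cauchy--Schwarz inequality give
\[
\int|\ip{\theta,U_ve_\xi-q_v(\xi)e_\xi}|^2m_N(dv)\le\frac1{|K_N|}\sum_{k\in K_N}\|P_k(\theta e_\xi)\|_2^2\;2|\xi|^\al\,\EE|g_N(Y)|^\al\le\frac{C|\xi|^\al}N.
\]

If $g_N\to0$ in measure, then $\varphi_N\to1$ locally uniformly. For every $z_0>0$,
\[
I_N\le\frac{\kappa}{c_\al}\sup_{|z|\le z_0}(1-\varphi_N(z))+4\nu_\al(|z|>z_0),
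\]
so $I_N\to0$. Conversely, $I_N\to0$ implies $\int_{-z_0}^{z_0}(1-\varphi_N)\,dz\to0$ for all $z_0$. The standard inequality $\PP(|g_N(Y)|>2/z_0)\le z_0^{-1}\int_{-z_0}^{z_0}(1-\varphi_N)\,dz$ then shows that $g_N\to0$ in measure.
\end{proof}

\subsection{Proof of Theorem \ref{t:class} and Theorem \ref{t:frac}}

\begin{proof}[Proof of Theorem \ref{t:class}]
\textbf{Step 1: Subsequential limits.} Hypothesis (S.1) says that $\int r\,d\Pi_{m_n}$ is bounded. Part (i) follows from Lemma \ref{l:comp} and Corollary \ref{c:conv}.

\medskip\noindent\textbf{Step 2: The criterion.} Condition \eqref{e:crit} is equivalent to $\int r^2d\Pi_{m_n}\to0$. By Lemma \ref{l:comp} it is equivalent to $\Pi=0$. In that case the clock is deterministic, and so is the limit.

If $\Pi\ne0$, choose $j$ with $\int(1-\hat\mu(\iota_j))^2d\Pi>0$ and take $\om_0=\cos x_j$. Since $B$ vanishes on multiples of $\cos x_j$, the solution of \eqref{e:limit} is $\om_t=\mathcal E_t\cos x_j$, where $\mathcal E_t=e^{-t\psi_0(\iota_j)}\prod_{s\le t}\hat\mu_s(\iota_j)$. By Campbell's formula,
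\[
\EE\,\mathcal E_t^2=(\EE\,\mathcal E_t)^2\exp\Big(t\int(1-\hat\mu(\iota_j))^2\,\Pi(d\mu)\Big)>(\EE\,\mathcal E_t)^2,\qquad t>0.
\]
So the limit is random, and (ii) holds.

\medskip\noindent\textbf{Step 3: Attainability.} Given a pair $(\psi_0,\Pi)$, let $\hat p_t=e^{-t\psi_0}$. Let $\Pi^j$ be the restriction of $\Pi$ to $\{r>1/j\}$ plus an atom of mass $j$ at $p_{1/j}$. This is a finite measure. By \eqref{e:laplace}, the pairs $(0,\Pi^j)$ converge to $(\psi_0,\Pi)$. Also
\[
\int r\,d\Pi^j\le\psi_0(\iota_1)+\psi_0(\iota_2)+\int r\,d\Pi.
\]
The exponent \eqref{e:laplace} and the integral of $r$ are weakly continuous functions of a finite measure on $\pP$. By the density of the shear laws, we may therefore replace each $\Pi^j$ by a measure supported on finitely many shear laws, keeping the convergence and the boundedness of $\int r\,d\Pi^j$.

Lemma \ref{l:shearlaw} now gives a noise $m_j$ with $\Pi_{m_j}=\Pi^j$ and $\delta_{m_j}(\xi)\le1/j$ for $|\xi|\le j$. This sequence satisfies (S.1) and (S.2), and Corollary \ref{c:conv} yields (iii).
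\end{proof}

\begin{proof}[Proof of Theorem \ref{t:frac}]
By Lemma \ref{l:stable} and (P.2), the noises $m_N$ satisfy (S.1) and (S.2).

\medskip\noindent\textbf{Step 1: The deterministic limit.} We apply Proposition \ref{p:stab} to $\om^N$ and $\bar\om$, with $\La=\La^{m_N}$ and $\La'_t(\xi)=\kappa t|\xi|^\al$. Doob's inequality, Lemma \ref{l:stable} and \eqref{e:riemann} give
\begin{equation}\label{e:D}
\big(\EE\,D^*(\xi)^2\big)^{1/2}\le C|\xi|^\al\big(N^{-(\al\wedge1)}+I_N^{1/2}\big).
\end{equation}
If $g_N\to0$ in measure, then $I_N\to0$. For fixed $M$ the sum in Proposition \ref{p:stab} then tends to $0$ in probability, by \eqref{e:D} and Proposition \ref{p:err}. Letting $M\to\infty$ proves the convergence in (i).

Otherwise $I_N$ stays away from $0$ along a subsequence. Then \eqref{e:crit} fails along every further subsequence, and Theorem \ref{t:class} gives a random limit.

\medskip\noindent\textbf{Step 2: The rate.} For the profiles in (ii) we have $\EE|g_N(Y)|^{2\al}=CN^{1/2}$. Their support fills a fraction at most $N^{-1/2}$ of the circle. Hence $1-\varphi_N\le2N^{-1/2}$ and $I_N\le CN^{-1/2}$.

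Put $\epsilon=N^{-(\al\wedge1/4)}$. The $L^2(\PP)$ norms of $Z^*(\xi)$ and $D^*(\xi)$ are at most $C|\xi|^2\epsilon$. Those of $1+\La_T(\xi)$ and $1+\La'_T(\xi)$ are at most $C|\xi|^2$. Proposition \ref{p:stab} and the inequalities of Jensen and Cauchy--Schwarz give
\[
\EE\sup_{t\le T}\|\om_t^N-\bar\om_t\|^2_{-1}\le C(M^{-1}+M^8\epsilon)^\gamma.
\]
The choice $M=\epsilon^{-1/9}$ proves (ii).

\medskip\noindent\textbf{Step 3: A fixed profile.} Write $\varphi$ for $\varphi_N$. The Laplace exponent of $(0,\Pi_{m_N})$ is $|K_N|^{-1}\sum_kF(\tilde k)$, where
\[
F(e)=\int\Big(1-\exp\Big(-\sum_\xi\la(\xi)\big(1-\varphi(z\,\xi\cdot e)\big)\Big)\Big)\nu_\al(dz).
\]
The integrand is $O(1\wedge z^2)$ uniformly in $e$, so $F$ is continuous. The directions $\tilde k$, $k\in K_N$, equidistribute. The exponent thus converges to $\int F(e)\,de$, which is the exponent of the pair in (iii). Corollary \ref{c:conv} applies.
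\end{proof}

\section{The stable limit of the tracer}\label{s:tracer}

The symbol of the tracer does not converge uniformly in space, since the plane waves resonate at points with coordinates in $2\pi\mathbb Q$. We show that the tracer spends little time near these points, even if it starts at one of them.

\begin{proof}[Proof of Theorem \ref{t:tracer}]
\textbf{Step 0: Reduction to the symbol.} Each $\sigma_k$ is constant along its own integral lines, so \eqref{e:tracer} coincides with the It\^o equation. Let $\Psi$ be the exponent of $Z^k$, and put $p_\eta(y,\xi)=\sum_{k\in K}\Psi(a_\eta\,\sigma_k(y)\cdot\xi)$. By It\^o's formula,
\begin{equation}\label{e:mart}
\exp\Big(i\xi\cdot X^\eta_t+\int_0^tp_\eta(X^\eta_s,\xi)\,ds\Big)
\end{equation}
is a martingale. Let $p$ be the exponent of the claimed limit. It suffices to show, for all $\xi$ and $T$, that
\begin{equation}\label{e:goal}
\limsup_{\eta\to0}\sup_yp_\eta(y,\xi)<\infty\qquad\text{and}\qquad\EE\int_0^T|p_\eta(X^\eta_s,\xi)-p(\xi)|\,ds\to0 .
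\end{equation}
Indeed, \eqref{e:mart} and \eqref{e:goal} imply that
\[
\EE\big[\Gamma e^{i\xi\cdot(X^\eta_t-X^\eta_s)}\big]-e^{-(t-s)p(\xi)}\,\EE\Gamma\to0,
\]
uniformly over variables $\Gamma$ with $|\Gamma|\le1$ which are measurable at time $s$. By induction the finite-dimensional distributions converge. For bounded stopping times $\tau$, optional sampling gives
\[
\big|\EE e^{i\xi\cdot(X^\eta_{\tau+h}-X^\eta_\tau)}-1\big|\le e^{h\sup_yp_\eta(y,\xi)}-1.
\]
So $X^\eta_{\tau_\eta+h_\eta}-X^\eta_{\tau_\eta}\to0$ in probability whenever the $\tau_\eta$ are bounded stopping times and $h_\eta\to0$. By Aldous' criterion \cite[Theorems 16.10 and 16.11]{Ka02}, these two facts imply convergence in law.

\medskip\noindent\textbf{Step 1: Drivers with finite variance.} We pair $k$ with $-k$ and use the invariance of $K$ under quarter turns. This gives
\begin{equation}\label{e:iso}
\sum_{k\in K}(\sigma_k(y)\cdot\xi)^2=\sum_{k\in K}(\tilde k\cdot\xi)^2=\tfrac12|K||\xi|^2.
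\end{equation}
In case (ii), $|K|\sim\frac{3\pi}4\eta^{-2}$ implies $a_\eta^2|K|\to(3\pi/4)^{1-2/\al}s^{4/\al}$, and in particular $a_\eta\to0$. Since $\Psi(z)=\frac12m_2z^2+o(z^2)$ as $z\to0$, we get $p_\eta(y,\xi)\to\bar\sigma^2|\xi|^2/2$ uniformly in $y$. This proves (ii).

\medskip\noindent\textbf{Step 2: The stable symbol away from resonances.} In case (i) let $a=\bar u\bar\tau^{(\al-1)/\al}$ and $G(t)=|\cos t|^\al+|\sin t|^\al$. Then $1\le G\le2$, the mean of $G$ is $2c_\al$, and
\[
p_\eta(y,\xi)=\frac{2^{\al/2}a^\al}{2|K|}\sum_{k\in K}|\xi\cdot\tilde k|^\al\,G(k\cdot y),\qquad p(\xi)=2^{\al/2}a^\al c_\al^2|\xi|^\al.
\]
The first condition in \eqref{e:goal} is clear. Fix $\xi$ and $\epsilon>0$. Choose a trigonometric polynomial of some degree $d$ with mean $2c_\al$ which is within $\epsilon$ of $G$ in the supremum norm.

Let $W_k=|\xi\cdot\tilde k|^\al$ for $k\in K$, and $W_k=0$ otherwise. Shifting the summation index gives
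\[
|1-e^{ily_1}|\;\frac1{|K|}\Big|\sum_kW_ke^{ilk\cdot y}\Big|\le\frac1{|K|}\sum_k|W_k-W_{k-\iota_1}|.
\]
The right-hand side tends to $0$. Indeed, the weight is a uniformly continuous function of $\eta k$ on an annulus, and only $O(1/\eta)$ terms meet the boundary. For $\varrho>0$ let
\[
O_\varrho=\Big\{t\in\RR:\min_{1\le l\le d}|1-e^{ilt}|<\varrho\Big\}.
\]
Together with \eqref{e:riemann} we obtain
\begin{equation}\label{e:off}
\limsup_{\eta\to0}\ \sup_{y:\,y_1\notin O_\varrho}|p_\eta(y,\xi)-p(\xi)|\le C\epsilon,
\end{equation}
where $C$ depends only on $\al$, $a$ and $\xi$.

\medskip\noindent\textbf{Step 3: The time spent near resonances.} We use the time change of stable integrals, an idea from \cite{RW86}. By $|\iota_1\cdot\tilde k|^\al\ge(\iota_1\cdot\tilde k)^2$ and \eqref{e:iso}, there are constants with $0<c\le p_\eta(y,\iota_1)\le C$ for all $y$ and all $\eta\le1/2$. Let $\tau_t$ be the inverse of $t\mapsto\int_0^tp_\eta(X^\eta_s,\iota_1)\,ds$. It is a stopping time bounded by $t/c$.

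We have $p_\eta(y,\la\iota_1)=|\la|^\al p_\eta(y,\iota_1)$. Optional sampling in \eqref{e:mart} therefore shows that the first coordinate of $X^\eta_{\tau_t}-x$ has the law of $Z^k_t$. Consequently
\[
\EE\int_0^T\mathbf 1\{X^\eta_s\cdot\iota_1\in O_\varrho\}\,ds\le\frac1c\int_0^{CT}\PP(x_1+Z^k_t\in O_\varrho)\,dt.
\]
The right-hand side does not depend on $\eta$. It tends to $0$ as $\varrho\downarrow0$, because $O_\varrho$ decreases to a countable set and $Z_t^k$ has a density. Combine this with \eqref{e:off}, and let $\eta\to0$, then $\varrho\to0$, then $\epsilon\to0$. This gives \eqref{e:goal} and proves (i).
\end{proof}

\section{Appendix}

\subsection{Proof of Proposition \ref{p:exist}: removal of the small jump cut-off}\label{a:exist}

Let $|\cdot|$ be a norm on the finite-dimensional space which carries $m$. Constants may depend on $m$. For $|v|\le1$ and mean zero $w,\theta\in L^2$ we claim that
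\begin{gather}
\|U_v\theta-\theta\|_{-1}\le C|v|\|\theta\|_2,\qquad|(w,U_v\theta+U_{-v}\theta-2\theta)_{-1}|\le C|v|^2\|w\|_2\|\theta\|_2,\label{e:a1}\\
\|U_vw\|_{-1}^2+\|U_{-v}w\|_{-1}^2-2\|w\|_{-1}^2\le C|v|^2\|w\|_{-1}^2.\label{e:a2}
\end{gather}
The operators $U_{sv}$, $s\in\RR$, form a unitary group with generator $v\cdot\nabla$. Hence
\[
\|U_vf-f\|_2\le\|v\cdot\nabla f\|_2,\qquad\|U_vf+U_{-v}f-2f\|_2\le\|(v\cdot\nabla)^2f\|_2,
\]
and \eqref{e:a1} follows by duality. Next,
\[
\|U_vw\|_{-1}^2=\sup_f\big(2\ip{w,f}-\|\nabla(f\circ\Phi_v)\|_2^2\big)=\ip{w,\mathcal L_v^{-1}w},
\]
where $\mathcal L_v=-\operatorname{div}(a_v\nabla)$ and $a_v=(D\Phi_vD\Phi_v^{\top})\circ\Phi_{-v}$. The map $v\mapsto\mathcal L_v$ is smooth, with values in the isomorphisms from mean zero $H^1$ to $H^{-1}$. So $v\mapsto\mathcal L_v^{-1}$ is smooth, and Taylor's formula gives \eqref{e:a2}. The same identity shows that every $U_v$ is bounded on $H^{-1}$.

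Let $\om^j$ follow the Yudovich flow between the atoms $(t,v)$ of $\nN$ with $|v|>1/j$, and let it be replaced by $U_{-v}\om^j$ at each such atom. It takes values in $\bB_R$ and solves \eqref{e:weak} with $m$ restricted to $\{|v|>1/j\}$.

For $l>j$ put $w=\om^l-\om^j$. Condition on the finitely many atoms with $|v|>1$ and $t\le T$, and let $\mathsf e(t)$ be the conditional expectation of $\|w_t\|^2_{-1}$. Between two of these atoms, $\|w\|^2_{-1}$ changes in three ways.
\begin{itemize}
\item The drift is at most $C\rho(\|w\|^2_{-1})$, by \eqref{e:yud}.
\item The jumps with $1/j<|v|\le1$ act on both solutions. By \eqref{e:a2} and the symmetry of $m$, their compensator has density at most $C\|w\|^2_{-1}$.
\item The jumps with $1/l<|v|\le1/j$ act only on $\om^l$. By \eqref{e:a1} and symmetry, their compensator has density at most $C\epsilon_j$, where $\epsilon_j=\int_{|v|\le1/j}|v|^2m(dv)\to0$.
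\end{itemize}
By Jensen's inequality, $\mathsf e(t)\le\mathsf e(s)+C\epsilon_j+C\int_s^t\rho(\mathsf e)$ on each such interval. At an atom with $|v|>1$, the function $\mathsf e$ grows at most by the squared norm of $U_{-v}$ on $H^{-1}$. Applying \eqref{e:osg} finitely many times, and then dominated convergence, we obtain
\[
\sup_{l>j}\sup_{t\le T}\EE\|\om^l_t-\om^j_t\|^2_{-1}\to0 .
\]

We have $\|U_vf-f\|_\infty\le C_f(1\wedge|v|)$. By dominated convergence and Doob's inequality, every term on the right-hand side of \eqref{e:weak} for $\om^j$ converges in $L^2(\PP)$, uniformly on $[0,T]$. Along a subsequence, all Fourier coefficients of $\om^j$ thus converge almost surely and locally uniformly in time. The limit is adapted, c\`adl\`ag in $\bB_R$, and satisfies \eqref{e:weak}. \qed

\subsection{Proof of Proposition \ref{p:limit}: the limit equation}\label{a:limit}

Uniqueness follows from Proposition \ref{p:stab} with $Z=0$, $D=0$ and $M\to\infty$.

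For existence, let $\om^j$ follow the Yudovich flow, except at the following times. At the times $i/j$, $i\geq1$, it is convolved with $p_{1/j}$, where $\hat p_t=e^{-t\psi_0}$. At each Poisson time $s$ with $r(\mu_s)>1/j$ it is convolved with $\mu_s$. Almost surely these times are distinct and locally finite. Convolution with a probability measure preserves $\bB_R$. The path $\om^j$ has error $0$ and clock
\[
\La^j_t(\xi)=\lfloor jt\rfloor\big(1-e^{-\psi_0(\xi)/j}\big)+\sum_{s\le t,\ r(\mu_s)>1/j}(1-\hat\mu_s(\xi)).
\]
Almost surely $\La^j(\xi)\le\La(\xi)$ and $\La^j(\xi)\to\La(\xi)$ locally uniformly, for all $\xi$. By Proposition \ref{p:stab}, the sequence $\om^j$ is Cauchy in $H^{-1}$, locally uniformly in time. Its limit $\om$ is c\`adl\`ag in $\bB_R$ and is a measurable function of the Poisson point process. Finally,
\[
\int_0^t\hat\om^j_{s-}\,d\La^j_s-\int_0^t\hat\om_{s-}\,d\La_s=\int_0^t\hat\om^j_{s-}\,d(\La^j-\La)_s+\int_0^t(\hat\om^j-\hat\om)_{s-}\,d\La_s .
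\]
The first term on the right tends to $0$ by \eqref{e:parts}, and the second by uniform convergence. The nonlinear term converges by continuity. Hence $\om$ solves \eqref{e:limit}. \qed

\begin{thebibliography}{99}
\bibitem{Ap09} D. Applebaum, \emph{L\'evy Processes and Stochastic Calculus}, 2nd ed., Cambridge University Press, 2009.
\bibitem{CCL04} D. del-Castillo-Negrete, B. A. Carreras, V. E. Lynch, Fractional diffusion in plasma turbulence, \emph{Phys. Plasmas} 11 (2004), 3854--3864.
\bibitem{CF25} P. Cifani, F. Flandoli, Diffusion properties of small-scale fractional transport models, arXiv:2506.08068.
\bibitem{CFM26} P. Cifani, F. Flandoli, L. Marino, Anomalous diffusion properties of stochastic transport by heavy-tailed jump processes, arXiv:2602.21097.
\bibitem{FGL21} F. Flandoli, L. Galeati, D. Luo, Scaling limit of stochastic 2D Euler equations with transport noises to the deterministic Navier--Stokes equations, \emph{J. Evol. Equ.} 21 (2021), 567--600.
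\bibitem{FGL24} F. Flandoli, L. Galeati, D. Luo, Quantitative convergence rates for scaling limit of SPDEs with transport noise, \emph{J. Differential Equations} 394 (2024), 237--277.
\bibitem{FPR24} F. Flandoli, A. Papini, M. Rehmeier, Average dissipation for stochastic transport equations with L\'evy noise, arXiv:2402.08461.
\bibitem{FR23} F. Flandoli, F. Russo, Stochastic transport by Gaussian noise, arXiv:2305.19293.
\bibitem{Ga20} L. Galeati, On the convergence of stochastic transport equations to a deterministic parabolic one, \emph{Stoch. Partial Differ. Equ. Anal. Comput.} 8 (2020), 833--868.
\bibitem{Ka02} O. Kallenberg, \emph{Foundations of Modern Probability}, 2nd ed., Springer, 2002.
\bibitem{Kr68} R. H. Kraichnan, Small-scale structure of a scalar field convected by turbulence, \emph{Phys. Fluids} 11 (1968), 945--953.
\bibitem{LR04} Y. Le Jan, O. Raimond, Flows, coalescence and noise, \emph{Ann. Probab.} 32 (2004), 1247--1315.
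\bibitem{LT25} D. Luo, F. Teng, Eddy viscosity by L\'evy transport noises, arXiv:2510.13463.
\bibitem{MB02} A. J. Majda, A. L. Bertozzi, \emph{Vorticity and Incompressible Flow}, Cambridge University Press, 2002.
\bibitem{WN26} Particle approximation and scaling limit of white noise solutions to 2D Euler equations with L\'evy transport noise, preprint, arXiv:2612.22105.
\bibitem{RW86} J. Rosi\'nski, W. A. Woyczy\'nski, On It\^o stochastic integration with respect to $p$-stable motion: inner clock, integrability of sample paths, double and multiple integrals, \emph{Ann. Probab.} 14 (1986), 271--286.
\bibitem{Yu63} V. I. Yudovich, Non-stationary flows of an ideal incompressible fluid, \emph{Zh. Vychisl. Mat. Mat. Fiz.} 3 (1963), 1032--1066.
\end{thebibliography}
\end{document}
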